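\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheoremstyle{principle}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}#1}
\theoremstyle{principle}
\newtheorem*{principle}{}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\RT}{\mathsf{RT}^2_2}
\newcommand{\SRT}{\mathsf{SRT}^2_2}
\newcommand{\STS}{\mathsf{STS}^2}
\newcommand{\RRT}{\mathsf{RRT}^2_2}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\ADS}{\mathsf{ADS}}
\newcommand{\SADS}{\mathsf{SADS}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\Tred}{\leq_{\mathrm{T}}}
\newcommand{\nTred}{\nleq_{\mathrm{T}}}
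\newcommand{\Teq}{\equiv_{\mathrm{T}}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conv}{{\downarrow}}
\newcommand{\cat}{{}^\frown}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Minimal $\omega$-models]{Minimal $\omega$-models between weak K\"onig's lemma and arithmetical comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The system $\WKL$ has no minimal $\omega$-model, while $\ACA$ has a least one. We settle the problem for the best known theory in between, by showing that $\WKL+\RT$ has continuum many minimal $\omega$-models. They are Scott sets of low$_2$ sets in which the theorems of Seetapun and Liu both fail. We also treat the two halves of the decomposition $\RT=\EM+\ADS$, and find that they behave in opposite ways. The Erd\H{o}s--Moser theorem has a minimal $\omega$-model, as does the rainbow Ramsey theorem for pairs, while the ascending descending sequence principle has none.
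\end{abstract}

\maketitle

\section{Introduction}

The $\omega$-models of a subsystem of second-order arithmetic record how much noncomputability its axioms demand. An old question about any such system is whether this demand can be met with nothing to spare, that is, whether the system has a minimal $\omega$-model. For the main systems of reverse mathematics the answers are classical (see Simpson~\cite[Chapter VIII]{Simpson}). Each of $\RCA$ and $\ACA$ has a least $\omega$-model. The system $\WKL$ has no minimal one, because each of its $\omega$-models contains a countable coded $\omega$-model of $\WKL$. Quinsey~\cite{Quinsey}, extending work of Friedman, showed that no recursively axiomatized extension of $\mathsf{ATR}_0$ has a minimal $\omega$-model.

Unlike Quinsey's theorem, the result for $\WKL$ does not survive the addition of axioms, as $\ACA$ shows. This leaves the theories between $\WKL$ and $\ACA$, of which the most studied is obtained by adding Ramsey's theorem for pairs. Seetapun's cone avoidance theorem~\cite{SS} shows that this theory has no \emph{least} $\omega$-model. It does not rule out minimal ones, since the cone avoiding solutions it provides need not belong to a model given in advance. We know of no published result deciding the matter.

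In this paper we decide it, along with the same problem for several weaker principles. We refer to Soare~\cite{Soare} and Simpson~\cite{Simpson} for background. All theories include $\RCA$, and $\omega$-models are identified with Turing ideals.

\begin{definition}
An $\omega$-model of a theory is \emph{minimal} if none of its proper subideals satisfies the theory.
\end{definition}

A coloring $c$ of $[\omega]^2$ is \emph{stable} if $\lim_y c(x,y)$ exists for all $x$. The principles that concern us are the following.

\begin{principle}[Ramsey's theorem for pairs ($\RT$)]
Every $c:[\omega]^2\to 2$ is constant on the pairs from some infinite set.
\end{principle}

\begin{principle}[Stable thin set theorem ($\STS$)]
Every stable $c:[\omega]^2\to\omega$ omits a color on the pairs from some infinite set.
\end{principle}

\begin{principle}[Erd\H{o}s--Moser theorem ($\EM$)]
Every infinite tournament has an infinite transitive subtournament.
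\end{principle}

\begin{principle}[Rainbow Ramsey theorem for pairs ($\RRT$)]
Every $c:[\omega]^2\to\omega$ that uses each color at most twice is injective on the pairs from some infinite set.
\end{principle}

\begin{principle}[Ascending descending sequence principle ($\ADS$)]
Every infinite linear order has an infinite ascending or descending sequence.
\end{principle}

We write $\SRT$ for the restriction of $\RT$ to stable colorings, and $\SADS$ for the restriction of $\ADS$ to orders of type $\omega+\omega^*$. An infinite set is \emph{cohesive} for $\vec R=\langle R_0,R_1,\ldots\rangle$ if, for each $k$, it is almost contained in $R_k$ or in $\overline{R}_k$. The principle $\COH$ asserts that every sequence has a cohesive set. All of these principles follow from $\RT$. We use the following known facts about a Turing ideal $\M$.
\begin{enumerate}
\item[(F1)] $\M\models\RT$ if $\M\models\COH$ and, for each $Z\in\M$ and $B\Tred Z'$, there is an infinite subset of $B$ or $\overline B$ in $\M$ (Cholak, Jockusch, and Slaman~\cite{CJS}).
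\item[(F2)] $\M\models\RRT$ if and only if, for each $Z\in\M$, it contains a function diagonally noncomputable relative to $Z'$ (Miller; see~\cite{Patey-rainbow}). Moreover, $\EM$ implies $\RRT$ (Kang~\cite{Kang}).
\item[(F3)] $\M\models\ADS$ if and only if $\M\models\SADS+\COH$ (Hirschfeldt and Shore~\cite{HS}).
\item[(F4)] If $\M\models\SADS$ then, for each $X\in\M$, it contains a set $1$-generic relative to $X$. Indeed, $\SADS$ implies the atomic model theorem, whose $\omega$-models satisfy the genericity principle $\Pi^0_1\mathsf{G}$ (Hirschfeldt, Shore, and Slaman~\cite{HSS}; Conidis~\cite{Conidis}).
\end{enumerate}

Our main result is the following.

\begin{theorem}\label{T:main}
There are continuum many $\omega$-models of $\WKL+\RT$ that consist of low$_2$ sets and have no proper subideal satisfying $\STS$. Each is therefore a minimal $\omega$-model of every theory that proves $\STS$ and is provable in $\WKL+\RT$.
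\end{theorem}

\noindent This covers $\WKL+\RT$ itself, and also $\WKL+\SRT$ and $\WKL+\STS$. It does not cover $\EM$, $\RRT$, or $\ADS$, none of which implies $\STS$. These need different arguments, and the answer is not the same for all three.

\begin{theorem}\label{T:EM}
There is an $\omega$-model of $\EM$ with no proper subideal satisfying $\RRT$. Hence $\EM$ and $\RRT$ have minimal $\omega$-models.
\end{theorem}

\begin{theorem}\label{T:ADS}
Neither $\ADS$ nor $\SADS$ has a minimal $\omega$-model.
\end{theorem}

In Section~\ref{S:moduli} we set up a coding device used for both positive results. In Section~\ref{S:WKL} we prove Theorem~\ref{T:main}, by combining a preservation argument with the absence of high sets from the model. In Section~\ref{S:EM} we prove Theorem~\ref{T:EM}, for which we develop a notion of largeness for families of finite sets. Section~\ref{S:ADS} contains the proof of Theorem~\ref{T:ADS}, and Section~\ref{S:questions} lists some cases that remain open.

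\section{Moduli and trees of conditions}\label{S:moduli}

We fix some conventions. We write $X\gg Z$ if $X$ has PA degree relative to $Z$; in that case $Z\Tred X$. A convergent computation with a finite set $F$ as an oracle asks only about numbers $\leq\max F$, where $\max\emptyset=-1$. A function $g$ \emph{dominates} $f$ if $g(x)\geq f(x)$ for almost all $x$. Following Groszek and Slaman (see~\cite{Gerdes}), we call $f$ a \emph{modulus for $Y$ over $Z$} if $Y\Tred Z\oplus g$ whenever $g$ dominates $f$.

Each of our minimal models is generated by a chain $\emptyset=Z_0\Tred Z_1\Tred\cdots$ in which $Z_{l+1}$ has a modulus $f_l$ over $Z_l$. For each $l$ there will be a $Z_l$-computable instance, all of whose solutions \emph{in the model} compute functions dominating $f_l$. A submodel then has to contain every $Z_l$. The moduli come from the following classical fact (see Jockusch and McLaughlin~\cite{JM}).

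\begin{lemma}\label{L:modulus}
If $Y$ is the only element of a $\Pi^0_2(Z)$ subset of $\omega^\omega$, then $Z\oplus Y$ computes a nondecreasing modulus for $Y$ over $Z$.
\end{lemma}

\begin{proof}
Write the subset as $\{X:(\forall k)(\exists s)\,R(k,X\res s)\}$ with $R\Tred Z$. Let $s_k$ be least with $R(k,Y\res s_k)$, and let $f(k)=\max\{Y(j),s_j:j\leq k\}$. Suppose $g$ dominates $f$. After a finite change, $g\geq f$ everywhere. Then $Y$ is the only $X$ such that $X(k)\leq g(k)$ and $(\exists s\leq g(k))\,R(k,X\res s)$ for all $k$. Thus $Y$ is the only member of a $g$-bounded $\Pi^0_1(Z\oplus g)$ class, so $Y\Tred Z\oplus g$.
\end{proof}

The next lemma produces such singletons by Friedberg coding. The idea is that of Harrington's work on arithmetical singletons (see~\cite{Gerdes,Simpson-Harrington}).

\begin{lemma}\label{L:coding}
Let $Z'\Tred P\Tred Z''$. There is a function $q\Tred P$ with the following property. Suppose that:
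\begin{itemize}
\item $\rho\mapsto\tau_\rho$ is a $Z'$-computable map from $\omega^{<\omega}$ to itself, with $\tau_\rho\cat a\preceq\tau_{\rho\cat a}$ for all $\rho$ and $a$;
\item $p\in\omega^\omega$ is of the form $p(k)=\langle q(k),j_k\rangle$, and $G=\bigcup_k\tau_{p\res k}$;
\item $Y$ is of the form $G\oplus Y_1$, and $Z\Tred Y\Tred P$.
\end{itemize}
Then $P\Tred Y'$, and $Y$ computes a nondecreasing modulus for $Y$ over $Z$.
\end{lemma}

\begin{proof}
Fix a $Z'$-computable approximation $\langle P_s\rangle$ to $P$. Let $S$ be the $Z'$-computable tree of finite sequences of pairs $\langle b_k,s_k\rangle$ in which each $s_k$ is the least $s\geq k$ with $P_s\res(k+1)=b_0\cdots b_k$. On an infinite path we have $s_k\to\infty$, and so $b_k=P(k)$ for all $k$. Hence $S$ has exactly one path $q$, and $q\Teq P$ relative to $Z'$.

For an arbitrary $X=X_0\oplus X_1\in\omega^\omega$, define $p_X$ recursively by $p_X(k)=X_0(|\tau_{p_X\res k}|)$, and let $q_X(k)$ be the first coordinate of $p_X(k)$. The function $q_X$ is total and uniformly computable in $Z'\oplus X$. We have $p_Y=p$ and $q_Y=q$, so $P\Tred Y'$.

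Fix $\Theta$ with $\Theta^{Z'\oplus q}=Y$. Consider the statement that $q_X$ is a path through $S$ and there is no $x$ with $\Theta^{Z'\oplus q_X}(x)\conv\neq X(x)$. It holds of $Y$. It holds of no other $X$, since its first half forces $q_X=q$. Its negation is $\Sigma^0_1$ in $Z'\oplus X$, and hence $\Sigma^0_2$ in $Z\oplus X$, uniformly in $X$. So Lemma~\ref{L:modulus} applies.
\end{proof}

In both applications, we use $Z'$ to attach a condition to \emph{every} $\rho\in\omega^{<\omega}$. We visit the strings one at a time, in a computable order that puts each string after its proper initial segments. Only afterwards do we select the path $p$. This lets us build a single $Z'$-computable object that is suitable for whichever path is selected, as in Patey~\cite{Patey-dominating}.

\section{Weak K\"onig's lemma and Ramsey's theorem}\label{S:WKL}

Fix a set $Z$ and functions $A_l\Tred Z'$ and $f_l\Tred Z$ for $l<n$. We call $\langle A_l,f_l\rangle_{l<n}$ the \emph{data}. We will keep $A_l$ unpredictable on the numbers at which $f_l$ lies between a computable threshold and an arbitrary computable bound. Solving an instance of $\RT$ may force us to raise the threshold. The property is related to the forms of hyperimmunity used by Patey~\cite{Patey-tree,Patey-weakness}.

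\begin{definition}
\
\begin{enumerate}
\item A \emph{pattern} is a tuple $\pi=(L,\varepsilon_0,\ldots,\varepsilon_{n-1})$ of functions, with $L$ computable and $\varepsilon_l\Tred f_l$ for each $l$.
\item For a computable function $\theta$, let
\[
\Err(\theta,\pi)=\{y:(\exists l<n)[\theta(y)<f_l(y)\leq L(y)\wedge A_l(y)\neq\varepsilon_l(y)]\}.
\]
\item A set $Y$ is \emph{$\theta$-tame} if, for every pattern $\pi$ and every function $h\Tred Y$, there are infinitely many $x$ with $\Err(\theta,\pi)\cap[x,h(x)]=\emptyset$.
\end{enumerate}
\end{definition}

A \emph{code} is a tuple $d$ of indices for a would-be pattern $\pi_d$. It is \emph{valid} if all the functions it names are total. The invalid codes are c.e.\ in $Z'$, and for valid $d$ the set $\Err(\theta,\pi_d)$ is computable in $Z'$, uniformly in $d$ and an index for $\theta$.

\begin{lemma}\label{L:merge}
Let $\pi_0$ and $\pi_1$ be patterns with first entries $L_0$ and $L_1$, and let $\theta^*=\max(\theta,L_0)$. There is a pattern $\pi$ with
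\[
\Err(\theta,\pi_0)\cup\Err(\theta^*,\pi_1)\subseteq\Err(\theta,\pi).
\]
\end{lemma}

\begin{proof}
Let $L=\max(\theta^*,L_1)$. Take $\varepsilon_l(y)$ from $\pi_0$ if $f_l(y)\leq\theta^*(y)$, and from $\pi_1$ otherwise.
\end{proof}

The following is a version, for infinitely many sets at once, of a basis theorem of Cholak, Dzhafarov, Hirschfeldt, and Patey~\cite[Lemma 4.7]{CDHP}.

\begin{lemma}\label{L:basis}
If $Z$ is $\theta$-tame, then there is a $\theta$-tame $W\gg Z$ with $W'\Teq Z'$.
\end{lemma}

\begin{proof}
Using $Z'$, we build a decreasing sequence of nonempty $\Pi^0_1(Z)$ classes, starting with the $\{0,1\}$-valued functions that are diagonally noncomputable relative to $Z$. At even steps we decide the next bit of the jump, as in the low basis theorem. At odd steps, given the current class $\Cc$ and the next triple $(e,d,m)$, we search for one of the following:
\begin{enumerate}
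\item evidence that $d$ is invalid;
\item an $x\geq m$ such that $\Phi_e^{Z\oplus Q}(x)$ diverges for some $Q\in\Cc$;
\item an $x\geq m$ and a $b$ such that $\Phi_e^{Z\oplus Q}(x)\conv\leq b$ for all $Q\in\Cc$, and $\Err(\theta,\pi_d)\cap[x,b]=\emptyset$.
\end{enumerate}
If (1) and (2) fail, then compactness gives a $Z$-computable bound $b(x)$ on the values at $x\geq m$, and tameness of $Z$ gives (3). So the search halts. In case (2) we pass to the subclass on which the computation diverges, and otherwise we keep $\Cc$. Let $W=Z\oplus Q$, where $Q$ lies in all the classes.
\end{proof}

We now come to the main step. Its proof uses the first jump control of Cholak, Jockusch, and Slaman~\cite{CJS}. The two colors are treated asymmetrically, as in~\cite{HJKLS} and~\cite[Section 4]{CDHP}.

\begin{proposition}\label{P:step}
Suppose $Z$ is $\theta$-tame. Let $B\Tred Z'$, let $\vec R\Tred Z$, and let $P\gg Z'$ satisfy $P'\Teq Z''$. There are $Y\gg Z$, functions $A_n\Tred Z'$ and $f_n\Tred Y$, and a computable $\theta^*$ such that:
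\begin{enumerate}
\item[(a)] $Y$ computes an $\vec R$-cohesive subset of $B$ or $\overline B$;
\item[(b)] $Y'\Teq P$;
\item[(c)] $f_n$ is a nondecreasing modulus for $Y$ over $Z$;
\item[(d)] $Y$ is $\theta^*$-tame for the data $\langle A_l,f_l\rangle_{l\leq n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B_0=\overline B$ and $B_1=B$, and let $W$ be as in Lemma~\ref{L:basis}. Since $W\gg Z$, it computes an enumeration of a Scott set $\Sc$ containing $Z$ (see~\cite[Section VIII.2]{Simpson}). Fix $V\in\Sc$ with $V\gg Z$. We name the elements of $\Sc$ by their positions in the enumeration. As $W'\Teq Z'$, the oracle $Z'$ can decide whether a $\Pi^0_1$ class relative to an element of $\Sc$ is empty, and can find a member of it in $\Sc$ if it is not. It can also find a name for any $W$-computable set that belongs to $\Sc$.

We build $G\in\omega^\omega$ and sets $H_i\subseteq B_i$, and $Y$ will be $G\oplus V\oplus H_i$ for some $i<2$. Until the last paragraph of the proof, patterns and the sets $\Err$ refer to the old data. We regard the outputs of functionals as elements of $\omega^{<\omega}$.

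\head{Conditions.} A \emph{requirement} is a triple $(e,d,m)$, where $d$ is a code. Fix a computable list of all requirements. A \emph{condition} is a tuple $(\sigma,F_0,F_1,X,r_0,r_1)$, where $\sigma\in\omega^{<\omega}$, each $F_i\subseteq B_i$ is finite, $X\in\Sc$ lies above $F_0\cup F_1$, and $r_0,r_1\in\omega$. The reservoir $X$ may be finite. The counter $r_i$ points to the requirement on which side $i$ is working. To \emph{advance side $0$} is to increase $r_0$ by one and reset $r_1$ to $0$. To \emph{advance side $1$} is to increase $r_1$ by one.

\head{Construction.} The empty string gets the condition $(\langle\rangle,\emptyset,\emptyset,\omega,0,0)$. Between visits, $A_n$ is defined on a finite initial segment of $\omega$.

Suppose we visit $\rho$, whose condition is $(\sigma,F_0,F_1,X,r_0,r_1)$. Let $(e_i,d_i,m_i)$ be the $r_i$-th requirement, and let $L_0$ be the first function named by $d_0$. Put
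\[
D_0=\Err(\theta,\pi_{d_0}),\qquad D_1=\Err(\max(\theta,L_0),\pi_{d_1}).
\]
Let $u$ exceed $m_0$, $m_1$, and the current domain of $A_n$. For each $x$, let $\Cc_x$ be the $\Pi^0_1(V\oplus X)$ class of partitions $X=X^0\sqcup X^1$ for which there are no $i<2$, $\tau\succeq\sigma$, and finite $E\subseteq X^i$ with $\Phi_{e_i}^{\tau\oplus V\oplus(F_i\cup E)}(x)\conv$.

If $Z'$ enumerates $d_0$ as invalid within $|\rho|$ steps, we go to Case 1 with $i=0$. Otherwise we use $Z'$ to search for a witness to one of the following cases, and act on the first one found. Each case defines a string $\tau_\rho\succeq\sigma$ and one or two \emph{outcomes}, which leave unchanged whatever is not mentioned.

\head{Case 1:} \emph{$d_i$ is invalid for some $i<2$.} Let $\tau_\rho=\sigma$. The only outcome advances side $i$.

\head{Case 2:} \emph{$\Cc_x\neq\emptyset$ for some $x\geq u$.} Let $\tau_\rho=\sigma$, and find a member $(X^0,X^1)$ of $\Cc_x$ in $\Sc$. For each $i<2$ there is an outcome that replaces $X$ by $X^i$ and advances side $i$.

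\head{Case 3:} \emph{there are $i<2$, $x\geq u$, $\tau\succeq\sigma$, and a finite $E\subseteq X\cap B_i$ such that $\Phi_{e_i}^{\tau\oplus V\oplus(F_i\cup E)}(x)\conv=w$ and $D_i\cap[x,x+|w|)=\emptyset$.} Let $\tau_\rho=\tau$, and define $A_n(x+t)=w(t)$ for all $t<|w|$. The only outcome replaces $F_i$ by $F_i\cup E$, removes the numbers $\leq\max E$ from $X$, and advances side $i$.

\medskip
The search halts. For suppose Cases 1 and 2 have no witness. Given $x\geq u$, compactness lets $W$ find finitely many triples $(i,\tau,E)$, each giving a convergent computation on $x$, such that every partition of $X$ has $E\subseteq X^i$ for one of them. Let $h(x)$ be $x$ plus the greatest length of their outputs. By Lemma~\ref{L:merge} and the tameness of $W$, there is an $x\geq u$ with $(D_0\cup D_1)\cap[x,h(x)]=\emptyset$. The partition $(X\cap B_0,X\cap B_1)$ now yields a witness to Case 3.

Split each outcome in two, by intersecting its reservoir with $R_{|\rho|}$ and with $\overline{R}_{|\rho|}$. Call the results \emph{options}, and number them $0,\ldots,3$, repeating some if necessary. For $a=\langle k,j\rangle$, the condition of $\rho\cat a$ is option $j\bmod 4$, with first entry $\tau_\rho\cat a$. To end the visit, extend $A_n$ by zeros so that its domain is again an initial segment, and is longer than before. Thus $A_n$ is total and $Z'$-computable.

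\head{The true path.} If the reservoir of $\rho$ is infinite, then so is the reservoir of one of its options. Finiteness of reservoirs is c.e.\ in $Z'$, so $P$ can uniformly choose such an option. Let $q$ be given by Lemma~\ref{L:coding}. Define $p\Tred P$ by $p(k)=\langle q(k),j_k\rangle$, where $j_k$ is the option that $P$ chooses at $p\res k$. All reservoirs along $p$ are infinite. Let $G$, $H_0$, and $H_1$ be the unions of the first three entries of the conditions along $p$.

If side $0$ advances infinitely often along $p$, let $i=0$ and $\theta^*=\theta$. Otherwise, side $0$ eventually stays on one requirement $(e_0,d_0,m_0)$. By the preliminary check, $d_0$ is valid. In this case, let $i=1$ and $\theta^*=\max(\theta,L_0)$, and from now on consider only the visits made after side $0$ last advances. In either case, side $i$ advances past every requirement $(e,d,m)$ in turn. If $d$ is valid, then it does so by Case 2 or Case 3, and with $D_i=\Err(\theta^*,\pi_d)$. Let $Y=G\oplus V\oplus H_i$.

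\head{Verification.} Fix a valid code $d$. Given $m$, let $\Phi_e$ converge to the empty string on every input if the last component of its oracle has an element above $m$, and diverge otherwise. Side $i$ cannot pass $(e,d,m)$ by Case 2, since the set $X^i$ would be infinite. So it passes by Case 3, and $H_i$ has an element above $m$. Hence $H_i$ is infinite. It is cohesive by the choice of options, so (a) holds. Also $Y\Tred P$.

Since $H_i$ is infinite, any convergent computation from $Y$ converges from initial segments of $G$ and $H_i$. So if side $i$ passes a requirement $(e,d,m)$ by Case 2, then $\Phi_e^Y$ is partial. If it passes by Case 3, then $\Phi_e^Y(x)=w$ for the $x$ and $w$ found there. Apply this to a functional that converges to the empty string on every input if $k$ is in the jump of its oracle, and diverges otherwise. We see that $P$ can decide whether $k\in Y'$. Now Lemma~\ref{L:coding} gives (b), and a function $f_n$ as in (c).

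For (d), let $(L,\varepsilon_0,\ldots,\varepsilon_n)$ be a pattern for the new data, and let $h\Tred Y$. Let $d$ be a code for $(L,\varepsilon_0,\ldots,\varepsilon_{n-1})$. Since $\varepsilon_n\Tred Y$, there is an $e$ such that $\Phi_e^Y(x)$ lists the values of $\varepsilon_n$ on $[x,h(x)]$. For each $m$, side $i$ must pass $(e,d,m)$ by Case 3. This gives an $x\geq m$ such that $[x,h(x)]$ is disjoint from $\Err(\theta^*,\pi_d)$ and $A_n$ agrees with $\varepsilon_n$ on $[x,h(x)]$. This is what (d) requires.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $Z_0=\emptyset$ and $\theta_0=0$. For the empty data, every set is tame. Given $Z_n$, $\theta_n$, and $\langle A_l,f_l\rangle_{l<n}$, apply Proposition~\ref{P:step} to obtain $Z_{n+1}=Y$, $\theta_{n+1}=\theta^*$, $A_n$, and $f_n$. A suitable $P$ exists by the low basis theorem. Choose the inputs so that, for each $m$, every $B\Tred Z_m'$ and every $\vec R\Tred Z_m$ is used at some stage. Let $\M$ be the ideal generated by the $Z_n$. It satisfies $\WKL$, and by (F1) it satisfies $\RT$. By (b) we have $Z_{n+1}''\Teq Z_n''$, so every set in $\M$ is low$_2$.

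\head{Claim.} \emph{If $H\in\M$ is infinite and $A_l$ omits a value $v$ on $H$, then $Z_{l+1}\Tred Z_l\oplus H$.}

\medskip
Fix $n>l$ with $H\Tred Z_n$, and let $K=\{y\in H:f_l(y)>\theta_n(y)\}$. Suppose that $K$ is infinite, and let $k(x)$ be its least element $\geq x$. The function $f_l\circ k$ is computable in $Z_n$, which is not high. By Martin's domination theorem, there is a nondecreasing computable $L$ with $f_l(k(x))\leq L(x)$ for infinitely many $x$. For these $x$ we have $f_l(k(x))\leq L(k(x))$. So the $Z_n$-computable set
\[
K_0=\{y\in H:\theta_n(y)<f_l(y)\leq L(y)\}
\]
is infinite. Let $\pi$ be a pattern with first entry $L$ in which $\varepsilon_l$ is constantly $v$. Then $K_0\subseteq\Err(\theta_n,\pi)$. The function sending $x$ to the least element of $K_0$ above $x$ now contradicts the $\theta_n$-tameness of $Z_n$.

So $K$ is finite. Let $h(x)$ be the least element of $H$ above $x$. For almost all $x$ we have $f_l(x)\leq f_l(h(x))\leq\theta_n(h(x))$. Thus $H$ computes a function dominating $f_l$, and the claim follows from (c).

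Now let $\N\subseteq\M$ be an ideal satisfying $\STS$, and suppose $Z_l\in\N$. By the limit lemma, $A_l$ is the limit of a $Z_l$-computable stable coloring. If this coloring omits $v$ on the pairs from an infinite set $H$, then $A_l$ omits $v$ on $H$. There is such an $H$ in $\N$, so $Z_{l+1}\in\N$ by the claim. By induction, $\N=\M$.

It remains to count the models. By the Sacks splitting theorem and the low basis theorem, both relativized, there are $P_0,P_1\gg Z_n'$ with $P_0'\Teq P_1'\Teq Z_n''$ and $P_0\oplus P_1\Teq Z_n''$. At each stage we may use either one. Suppose two runs of the construction first differ at stage $n$, where they produce $Y_0$ and $Y_1$. By (b), the set $Y_0\oplus Y_1$ is high, so no ideal of low$_2$ sets contains both $Y_0$ and $Y_1$. Hence different runs give different models.
\end{proof}

\begin{corollary}
There are an $\omega$-model $\M$ of $\WKL+\RT$ and a computable stable $2$-coloring such that all of its infinite homogeneous sets in $\M$ compute one and the same set of PA degree.
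\end{corollary}

\begin{proof}
Take a computable stable coloring with limit $\min(A_0,1)$. On any infinite homogeneous set, $A_0$ omits $0$ or $1$. By the claim, every such set in $\M$ computes $Z_1$.
\end{proof}

\noindent In particular, neither Seetapun's cone avoidance theorem~\cite{SS} nor Liu's PA avoidance theorem~\cite{Liu} is provable in $\WKL+\RT$, even with full induction.

\section{The Erd\H{o}s--Moser and rainbow Ramsey theorems}\label{S:EM}

For Theorem~\ref{T:EM}, we need a model in which every function that avoids certain small sets of values grows quickly. Liu~\cite{Liu-closed} showed that $\RT$ does not yield diagonally noncomputable functions that obey a computable bound everywhere. We must also exclude functions that obey a bound infinitely often. Our tool is the following notion, an effective analogue of the Laver property of Mathias forcing.

\begin{definition}
Let $\Fc$ be a finite family of finite sets, and let $a$ be a positive function.
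\begin{enumerate}
\item An \emph{$a$-labeling} of $\Fc$ is a sequence of maps $\alpha_y:\Fc\to\{0,\ldots,a(y)-1\}$, for $y\geq1$. A subfamily is \emph{narrow} if each $\alpha_y$ takes at most $y$ values on it.
\item $\Fc$ is \emph{$(a,0)$-large} if every $2$-coloring of $\omega$ is constant on some member of $\Fc$.
\item $\Fc$ is \emph{$(a,r+1)$-large} if every $a$-labeling of $\Fc$ has a narrow $(a,r)$-large subfamily.
\end{enumerate}
\end{definition}

Largeness is decidable from $a$, since only the $\alpha_y$ with $y<|\Fc|$ matter. By induction on $r$, it is preserved by enlarging $\Fc$ and by decreasing $a$ or $r$, and the family $\{\{x\}\}$ is always large. Using $\alpha_1$ to separate two families, we also get:
\begin{equation}\label{E:union}
\text{if $a(1)\geq 2$ and $\Fc_0\cup\Fc_1$ is $(a,r+1)$-large, then some $\Fc_i$ is $(a,r)$-large.}
\end{equation}

A \emph{$(b,s)$-tree of height $K$} is a finite tree of sequences of finite sets such that all leaves have length $K$, and $\{S:\xi\cat S\text{ is a node}\}$ is $(b,s)$-large for every other node $\xi$. Its \emph{join} is the family of all $S_u\cup S_v$, where $(S_1,\ldots,S_K)$ is a leaf and $u<v$.

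\begin{lemma}\label{L:join}
Uniformly in $a$ and $r$, one can find $K$, $s$, and a function $b$ primitive recursive in $a$ such that the join of every $(b,s)$-tree of height $K$ is $(a,r)$-large.
\end{lemma}

\begin{proof}
For $r=0$, take $K=3$, $s=0$, and $b=1$. Given a $2$-coloring, we can choose a leaf whose three entries are monochromatic. Two of them have a monochromatic union.

Suppose $K_0$, $s_0$, and $b_0$ work for $(a,r)$, and let $N=K_0^2$. By the finite Ramsey theorem, choose $K$ so that every coloring of the pairs from $\{1,\ldots,K\}$ with $\prod_{1\leq y<N}a(y)$ colors has a homogeneous set of size $K_0$. Given an $a$-labeling $\alpha$ of the join of a tree of height $K$, and given $t\geq1$, define the \emph{$t$-profile} of a leaf $(S_1,\ldots,S_K)$ to be the list of all $\alpha_y(S_u\cup S_v)$ with $u<v$ and $y<N(t+1)^K$. Let $c(t)$ be the number of possible $t$-profiles. We show that $K$, $s=s_0+1$, and $b=\max(b_0,2^c)$ work for $(a,r+1)$.

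Fix a $(b,s)$-tree of height $K$ and an $a$-labeling $\alpha$ of its join. We prune the tree from the leaves toward the root, so that for each node of length $k$ and each $t$, the surviving leaves above that node have at most $t^{K-k}$ distinct $t$-profiles. To treat a node, give each of its successors, as its $t$-th label, the set of $t$-profiles that survive above that successor. This is a $b$-labeling, so we can keep a narrow $(b,s_0)$-large family of successors. The bound follows. In the end we have a $(b,s_0)$-tree with at most $t^K$ distinct $t$-profiles, for every $t$.

In particular there is only one $1$-profile. So for $u<v$, the tuple $\langle\alpha_y(S_u\cup S_v):y<N\rangle$ does not depend on the leaf. Choose a set $I$ of $K_0$ coordinates on whose pairs this tuple is constant. At coordinates outside $I$, keep just one successor of each node, and then delete those coordinates. The result is a $(b_0,s_0)$-tree of height $K_0$, so its join is $(a,r)$-large.

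This join is narrow. For $y<N$, the map $\alpha_y$ is constant on it. For $y\geq N$, take $t$ with $Nt^K\leq y<N(t+1)^K$. Each of the at most $N$ pairs from $I$ contributes at most $t^K$ values of $\alpha_y$, so there are at most $y$ values in all.
\end{proof}

We next describe the property to be preserved. A \emph{point} is a triple $(y,l,v)$, and $y$ is its \emph{level}. A finite set of points is \emph{$k$-thin}, where $k\geq1$, if it has at most $y^k$ points of each level $y$. A \emph{$k$-array in} a set $\Omega$ of points is a sequence $\langle V_j\rangle$ of $k$-thin finite subsets of $\Omega$, given by canonical indices, such that all points of $V_j$ have level at least $j$. An \emph{array} is a $k$-array for some $k$.

Fix $Z$. The \emph{data} now consist, for each $l<n$, of a function $f_l\Tred Z$ and a set $D_l$ of points of the form $(y,l,v)$. We require that $D_l$ have at most $2^y$ points of level $y$, and that $Z'$ compute a canonical index for this finite set from $y$. Let
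\[
D=\bigcup_{l<n}D_l,\qquad\Omega=\{(y,l,v):l<n\wedge v\leq f_l(y)\},
\]
and let $\Omega_y$ be the set of points of $\Omega$ of level $y$. A set $Y$ is \emph{docile} if every $Y$-computable array in $\Omega$ has a term contained in $D$.

\begin{proposition}\label{P:step2}
Suppose $Z$ is docile. Let $B\Tred Z'$ and $\vec R\Tred Z$. There are $Y\geq_{\mathrm T}Z$, a function $f_n\Tred Y$, and a set $D_n$ of the above form, relative to $Z'$, such that:
\begin{enumerate}
\item[(a)] $Y$ computes an $\vec R$-cohesive subset of $B$ or $\overline B$;
\item[(b)] $f_n$ is a modulus for $Y$ over $Z$;
\item[(c)] $Y$ is docile for the data $\langle D_l,f_l\rangle_{l\leq n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B_0=\overline B$ and $B_1=B$, and let $\Omega^+$ consist of $\Omega$ together with all points $(y,n,v)$. We build $G$ and $H$, and $Y$ will be $G\oplus Z\oplus(H\cap B_i)$ for some $i<2$.

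\head{Small families.} Call a function \emph{admissible} if it is positive and primitive recursive in $y\mapsto|\Omega_y|$. A family $\Ec$ of finite sets is \emph{small} if there are $m$, $r$, and an admissible $a$ such that no finite family of members of $\Ec$ lying above $m$ is $(a,r)$-large. By \eqref{E:union}, small families are closed under finite unions. A family is small if some $2$-coloring is constant on none of its members. The family of all nonempty finite sets is not small. For $Z$-c.e.\ families, smallness is a $\Sigma^0_2(Z)$ property of the index.

\head{Conditions.} A \emph{requirement} is a pair $(e,k)$ with $k\geq1$. Fix a computable list of all requirements. A \emph{condition} is a tuple $(\sigma,F,\Ec,\Gc,r_0,r_1)$ such that:
\begin{itemize}
\item $\sigma\in\omega^{<\omega}$, the set $F$ is finite, and $r_0,r_1\in\omega$;
\item $\Ec$ and $\Gc$ are $Z$-c.e.\ families of finite sets, closed under finite supersets, with $\emptyset\notin\Gc$;
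\item $\Dc=\{T\in\Gc:F\cup T\in\Ec\}$ is small.
\end{itemize}
The members of $\Ec$ are forbidden as subsets of $H$. The condition is \emph{viable} if $\Gc$ is not small. In that case $F\notin\Ec$, as otherwise $\Dc=\Gc$. To \emph{advance side $i$} now means only to increase $r_i$ by one. The empty string gets the viable condition in which $\sigma$, $F$, and $\Ec$ are empty, $\Gc$ consists of all nonempty finite sets, and $r_0=r_1=0$.

\head{Construction.} At each moment, $D_n$ has been decided on finitely many levels. Suppose we visit $\rho$, whose condition is $(\sigma,F,\Ec,\Gc,r_0,r_1)$. Let $(e_i,k_i)$ be the $r_i$-th requirement. Using $Z'$, find $m\geq\max F$, $a$, and $r$ witnessing that $\Dc$ is small. Let $K$, $s$, and $b$ be given by Lemma~\ref{L:join}.

A \emph{clique} is a sequence $(S_1,\ldots,S_t)$ of finite sets above $m$ with $S_u\cup S_v\in\Dc$ for all $u<v$. A clique $\xi$ of length $t\leq K$ is \emph{extendible} if there is a $(b,s)$-tree of height $K-t$ such that $\xi\cat\beta$ is a clique for each leaf $\beta$. This property is c.e.\ in $Z$. Every clique of length $K$ is extendible. By Lemma~\ref{L:join}, the empty clique is not. If $\xi$ is not extendible, then the family of all $S$ such that $\xi\cat S$ is an extendible clique has no $(b,s)$-large subfamily.

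We run a loop that maintains a string $\tau\succeq\sigma$ and a non-extendible clique $\xi=(S_1,\ldots,S_t)$, starting with $\sigma$ and the empty clique. At each pass, choose $j_0\geq2$ above all decided levels, and so large that $y^{k_0},y^{k_1}\leq2^y$ for all $y\geq j_0$. For $j\geq j_0$ and $i<2$, let $\Cc^i_j$ be the family of all $T$ that have a \emph{witness} $(\tau',E,V)$, meaning that:
\begin{itemize}
\item $\tau'\succeq\tau$, and $E$ is a subset of $T$ lying above $\max F$;
\item $\Phi_{e_i}^{\tau'\oplus Z\oplus((F\cap B_i)\cup E)}(j)\conv=V$;
\item $V$ is a $k_i$-thin subset of $\Omega^+$ whose points have level at least $j$.
\end{itemize}
Let $\Tc_j=\{T\in\Cc^0_j\cap\Cc^1_j:(\forall u\leq t)\ S_u\cup T\in\Dc\}$. We use $Z'$ to search for $j\geq j_0$ and a witness to one of the following cases.

\head{Case 1:} \emph{$\Tc_j$ is small.} We leave the loop, and let $\tau_\rho=\tau$.

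\head{Case 2:} \emph{there are $i<2$ and a set $S\in\Tc_j$ above $m$ such that $S\subseteq B_i$, the clique $\xi\cat S$ is not extendible, and $S\in\Cc^i_j$ has a witness $(\tau',E,V)$ with $V\cap\Omega\subseteq D$.} We replace $\tau$ by $\tau'$ and $\xi$ by $\xi\cat S$, and record $E_{t+1}=E$ and $i_{t+1}=i$. We put $V\smallsetminus\Omega$ into $D_n$, declare all levels up to those of $V$ decided, and repeat the loop.

\medskip
The search halts. For suppose no $\Tc_j$ is small, and let $b^*(y)=\max(b(y),2,2^{|\Omega_y|})$. Given $j\geq j_0$, the oracle $Z$ can find a $(b^*,s+2)$-large family of members of $\Tc_j$ above $m$. For each member $S$ it can find witnesses to $S\in\Cc^0_j$ and $S\in\Cc^1_j$, with outputs $V^0_S$ and $V^1_S$. Give $S$ the labels $(V^0_S\cup V^1_S)\cap\Omega_y$, and pass to a narrow $(b^*,s+1)$-large subfamily $\Fc_j$. Let
\[
U_j=\Omega\cap\bigcup_{S\in\Fc_j}(V^0_S\cup V^1_S).
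\]
This set has at most $y(y^{k_0}+y^{k_1})$ points of level $y$, and none of level below $j$. So $\langle U_{\max(j,j_0)}\rangle_{j\in\omega}$ is a $Z$-computable array in $\Omega$, and by docility $U_j\subseteq D$ for some $j\geq j_0$. The members of $\Fc_j$ that meet both $B_0$ and $B_1$ do not form a $(b^*,s)$-large family. Neither do the members $S$ for which $\xi\cat S$ is extendible. By \eqref{E:union}, some $S\in\Fc_j$ is of neither kind, and this $S$ witnesses Case 2.

Non-extendible cliques have length less than $K$, so the loop ends. We then declare one more level of $D_n$ decided. Let $t$, $j$, and $\Cc^i_j$ have their final values. The \emph{outcomes} are the following pairs:
\begin{itemize}
\item $(F\cup E_u,\Ec)$ for each $u\leq t$, which is \emph{positive} and advances side $i_u$;
\item $(F,\Ec\cup\Cc^i_j)$ for each $i<2$, which is \emph{negative} and advances side $i$.
\end{itemize}
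For any pair $c=(F_c,\Ec_c)$, write $\Xc_c=\{T:F_c\cup T\in\Ec_c\}$. Suppose $T\in\Gc$ lies in $\Xc_c$ for every outcome $c$, and $T\notin\Dc$. The negative outcomes give $T\in\Cc^0_j\cap\Cc^1_j$. The positive ones give $S_u\cup T\in\Dc$ for all $u\leq t$, since $E_u\subseteq S_u$. So $T\in\Tc_j$. Thus $\Gc\cap\bigcap_c\Xc_c\subseteq\Dc\cup\Tc_j$ is small.

Now split each outcome $c$ in two. In one copy, add to $\Ec_c$ all sets that meet $R_{|\rho|}$ above $\max F_c$. In the other, do the same with $\overline{R}_{|\rho|}$. Let $C$ be the resulting finite set of pairs. The sets meeting both $R_{|\rho|}$ and its complement form a small family, so $\Gc\cap\bigcap_{c\in C}\Xc_c$ is still small.

An \emph{option} consists of a $c\in C$ and an $I\subseteq C$ such that $\Gc_I\cap\Xc_c$ is small, where $\Gc_I=\Gc\cap\bigcap_{c'\in I}\Xc_{c'}$. Options exist, as we may take $I=C$. So $Z'$ can list them in an infinite sequence with repetitions. For $a'=\langle k,j'\rangle$, the condition of $\rho\cat a'$ is obtained from the $j'$-th option $(c,I)$. Its first four entries are $\tau_\rho\cat a'$, $F_c$, $\Ec_c$, and $\Gc_I$, and it advances the side that $c$ advances.

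\head{The true path.} Suppose the condition of $\rho$ is viable. Take a minimal $J\subseteq C$ such that $\Gc_J$ is small. Then $J\neq\emptyset$, and for any $c\in J$, the option $(c,J\smallsetminus\{c\})$ gives a viable condition. The oracle $Z''$ can find such an option. So with $q$ as in Lemma~\ref{L:coding} for $P=Z''$, there is a $p\Tred Z''$ of the form $p(k)=\langle q(k),j_k\rangle$ along which all conditions are viable. Let $G$ and $H$ be the unions of their first and second entries. The families $\Ec$ increase along $p$, so by viability none of them contains a subset of $H$. Fix a side $i$ that advances infinitely often, and let $Y=G\oplus Z\oplus(H\cap B_i)$.

\head{Verification.} Given $m'$, let $\Phi_e$ output the empty set on every input if the last component of its oracle has an element above $m'$, and diverge otherwise. Suppose side $i$ passes $(e,1)$ by a negative outcome. Then the new $\Ec$ contains every set with an element above $\max(m',\max F)$. So the new $\Gc$ and $\Dc$ have the same members above this number, which contradicts viability. The outcome is therefore positive, and $H\cap B_i$ has an element above $m'$. Hence $H\cap B_i$ is infinite. It is cohesive because of the splitting step, so (a) holds. Since $Y\Tred Z''$, Lemma~\ref{L:coding} gives a function $f_n$ as in (b).

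Each level of $D_n$ receives points at most once, and then at most $2^y$ of them, so $D_n$ has the required form. Finally, suppose $\Phi_e^Y$ is a $k$-array in $\Omega^+$. For any $j$, the computation $\Phi_e^Y(j)$ uses only initial segments of $G$ and $H\cap B_i$. So if side $i$ passed $(e,k)$ by a negative outcome, then a finite subset of $H$ would belong to the family $\Cc^i_j$ that was added to $\Ec$. This is impossible. The outcome is thus positive, and some term $V$ of the array has $V\cap\Omega\subseteq D$ and $V\smallsetminus\Omega\subseteq D_n$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:EM}]
Start with $Z_0=\emptyset$, which is docile for the empty data, and iterate Proposition~\ref{P:step2} as in the proof of Theorem~\ref{T:main}. The ideal $\M$ generated by the $Z_n$ satisfies $\RT$, and hence $\EM$ and $\RRT$. Let $\N\subseteq\M$ be an ideal satisfying $\RRT$, and suppose $Z_l\in\N$.

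Fix uniformly computable bijections between $\omega$ and the sets of $2^y$-tuples of numbers. For $u<2^y$, let $h(y,u)$ be the $u$-th component of the $u$-th number $v$ with $(y,l,v)\in D_l$, or $0$ if there is no such number. Then $h\Tred Z_l'$. By (F2), there is a $g_0\in\N$ that differs from $h$ everywhere. Let $g(y)$ be the number coding $\langle g_0(y,u):u<2^y\rangle$. Then $g\in\N$, and $(y,l,g(y))\notin D_l$ for all $y$.

Suppose $g(y)\leq f_l(y)$ for infinitely many $y$. Let $V_j=\{(y,l,g(y))\}$, where $y$ is the least such number above $j$. For large $n$, this array contradicts the docility of $Z_n$. So $g$ dominates $f_l$, and $Z_{l+1}\in\N$. By induction, $\N=\M$. The last sentence of the theorem follows by (F2).
\end{proof}

\section{Ascending and descending sequences}\label{S:ADS}

For $\ADS$, we show that cone avoidance can be carried out inside any given model. We begin by putting (F4) into a convenient form.

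\begin{lemma}\label{L:generic}
Let $\M\models\SADS$ and $X\in\M$, and let $\mathbb P$ be a nonempty $X$-c.e.\ preorder. Then $\M$ contains a descending sequence in $\mathbb P$ that is \emph{$X$-generic}: for every $X$-c.e.\ $S\subseteq\mathbb P$, some term of the sequence either lies in $S$ or has no extension in $S$.
\end{lemma}

\begin{proof}
By (F4), there is a $\Gamma\in\omega^\omega$ in $\M$ that is $1$-generic relative to $X$. Start with any condition. If $\Gamma(k)=\langle c,s\rangle$, and $c$ is enumerated as an extension of the current condition within $s$ steps, then move to $c$ at step $k$. Otherwise stay put. Given $S$, the strings that lead to a condition in $S$ form an $X$-c.e.\ set, which $\Gamma$ meets or avoids.
\end{proof}

Fix $\M\models\SADS$ and $Z,C\in\M$ with $C\nTred Z$. Call a finite set $F$ \emph{wrong for $\Phi$} if $\Phi^{Z\oplus F}(x)\conv\neq C(x)$ for some $x$. This property is c.e.\ in $Z\oplus C$. The next proof uses the split pairs of Hirschfeldt and Shore~\cite{HS}.

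\begin{lemma}\label{L:SADS}
Every $Z$-computable linear order $<_L$ on $\omega$ of type $\omega+\omega^*$ has an infinite ascending or descending sequence $G\in\M$ with $C\nTred Z\oplus G$.
\end{lemma}

\begin{proof}
Suppose not. We identify sequences with sets listed in increasing numerical order. Let $U$ and $V$ be the $\omega$ and $\omega^*$ parts. By symmetry, assume $\M$ contains an infinite ascending sequence $H$. Then $U$ is the downward closure of $H$, so it is c.e.\ in $X=Z\oplus C\oplus H$.

Apply Lemma~\ref{L:generic} to the finite ascending subsets of $U$, ordered by end-extension. We get an infinite ascending $G\in\M$, and by assumption $\Phi^{Z\oplus G}=C$ for some $\Phi$. By genericity, $G$ has an initial segment $F$ such that no ascending end-extension of $F$ within $U$ is wrong for $\Phi$. Let $W$ be the set of last elements of the ascending proper end-extensions of $F$ that are wrong for $\Phi$. Then $W$ is c.e.\ in $X$, and $W\subseteq V$.

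If $W$ were finite, then $Z$ could compute $C(x)$ by searching for an ascending proper end-extension of $F$ on which $\Phi$ converges at $x$ and whose last element is not in $W$. So $W$ is infinite. Hence $V$ is the upward closure of $W$, and is also c.e.\ in $X$. Repeating the argument in $V$, we get an infinite descending $G^*\in\M$, a functional $\Psi$ with $\Psi^{Z\oplus G^*}=C$, and an initial segment $F^*$ of $G^*$ such that no descending end-extension of $F^*$ within $V$ is wrong for $\Psi$.

Given $x$, use $Z$ to search for a nonempty ascending end-extension $E$ of $F$ and a nonempty descending end-extension $E^*$ of $F^*$ such that
\[
\max E<_L\max E^*\quad\text{and}\quad\Phi^{Z\oplus E}(x)\conv=\Psi^{Z\oplus E^*}(x)\conv.
\]
Long initial segments of $G$ and $G^*$ show that the search halts. For the pair found, either $E\subseteq U$ or $E^*\subseteq V$, so the common value is $C(x)$. Thus $C\Tred Z$, a contradiction.
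\end{proof}

\begin{lemma}\label{L:COH}
If $\vec R\Tred Z$ has a cohesive set $K\in\M$, then it has a cohesive set $G\in\M$ with $C\nTred Z\oplus G$.
\end{lemma}

\begin{proof}
Let $N_k$ be the set of $y$ for which there is a $z\geq k$ in $K$ with $R_j(y)=R_j(z)$ for all $j<k$. These sets are decreasing and uniformly c.e.\ in $X=Z\oplus C\oplus K$. Let $R^k$ be the Boolean combination $\bigcap_{j<k}\pm R_j$ that almost contains $K$. It is infinite and $Z$-computable, and $R^k\subseteq N_k$. Moreover, $N_{k'}\subseteq R^k$ for all sufficiently large $k'$.

Let $(F',k')$ extend $(F,k)$ if $k'\geq k$ and $F'$ is an end-extension of the finite set $F$ by elements of $N_k$. An $X$-generic sequence in $\M$ for this order yields a cohesive set $G\in\M$. Suppose $\Phi^{Z\oplus G}=C$. Then some term $(F,k)$ of the sequence has no extension whose finite set is wrong for $\Phi$. Take an initial segment $F'\supseteq F$ of $G$ with $G\smallsetminus F'\subseteq R^k$. Now $Z$ computes $C(x)$ by searching for a finite $E\subseteq R^k$ above $F'$ with $\Phi^{Z\oplus(F'\cup E)}(x)\conv$. The search halts because of $G$, and the value is correct because $(F'\cup E,k)$ extends $(F,k)$. This is a contradiction.
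\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ADS}]
Let $\M\models\ADS$. By (F4), it contains a noncomputable set $C$. By (F3), we can apply Lemmas~\ref{L:SADS} and~\ref{L:COH} repeatedly, to build a chain $\emptyset=Z_0\Tred Z_1\Tred\cdots$ in $\M$ that generates a model of $\SADS+\COH$ and has $C\nTred Z_n$ for all $n$. This is a proper submodel of $\M$, and it satisfies $\ADS$ by (F3). For $\SADS$, use Lemma~\ref{L:SADS} alone.
\end{proof}

\section{Questions and further directions}\label{S:questions}

We end with three cases that our methods do not reach. The first is the chain antichain principle $\mathsf{CAC}$, which lies between $\ADS$ and $\RT$. The proof of Lemma~\ref{L:SADS} relies on the fact that one solution enumerates a whole side of the instance, and this is not true of antichains. On the other hand, the function $A_n$ of Proposition~\ref{P:step} copies arbitrary finite strings, which the limit behavior of a computable partial order need not allow.

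\begin{question}
Does $\mathsf{CAC}$ have a minimal $\omega$-model?
\end{question}

The sets $D_l$ of Section~\ref{S:EM} are computable in $Z_l'$. To adapt that argument to diagonal noncomputability without the jump, one would want them to be c.e.\ in $Z_l$.

\begin{question}
Does the statement that every set has a diagonally noncomputable function relative to it have a minimal $\omega$-model?
\end{question}

Finally, Theorem~\ref{T:main} needs $\STS$ to force a submodel up the chain, and the proofs of Theorems~\ref{T:EM} and~\ref{T:ADS} make no provision for weak K\"onig's lemma.

\begin{question}
Does $\WKL+\EM$ have a minimal $\omega$-model? Does $\WKL+\ADS$?
\end{question}

\end{document}
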